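# Superconductivity from on-site repulsion in a two-band Hubbard model in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the copper–oxygen Hamiltonian of Georges, Kotliar and Krauth in infinite dimensions, treating the impurity problem exactly. The density is $n>2$, the hybridization is small, and the copper repulsion may be arbitrarily large. When two copper sites share their oxygen neighbours, we prove that the self-consistent equations have a causal superconducting solution at all sufficiently low temperatures. We also obtain the leading asymptotics of $\ln T_c$. For the original single-layer lattice in the same regime, we prove that no singlet or odd-frequency triplet solution exists near the atomic limit.

## 1. Introduction

Whether repulsion alone can produce superconductivity is an old question, and the copper oxides made it pressing for two-band models. In infinite dimensions such models reduce to an impurity problem with a self-consistency condition [2]. Georges, Kotliar and Krauth (GKK) [1] extended this reduction to paired states and gave Monte Carlo evidence for superconductivity near $n=2$.

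That evidence left the continuum limit open. Their values $\beta_c=37,59,75$, for $64,128,192$ time slices, all lie close to $T_c=0.08\,\Delta\tau^2$. Diagonalization of small baths later indicated singlet and triplet instabilities [3]. For the related Kondo lattice, local pairing was found with one impurity solver and not with another [4]. Mathematical existence theory has been developed for an approximate solver in the normal state [5]. We know of no published proof that these equations, with repulsive interactions and the exact solver, have a superconducting solution.

In this paper we give such a proof. We keep the GKK Hamiltonian and its $1/\sqrt z$ scaling, but double the lattice so that two copper sites have the same oxygen neighbours. We find

$$\ln\frac{t^2}{\delta\,T_c}=\frac{1+O(t/\delta)}{\lambda},\qquad \lambda\propto\Big(\frac t\delta\Big)^4\Big(\frac U{U+2\delta}\Big)^2 ,$$

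with an explicit coefficient. Here $\delta$ is the distance from the Fermi level to the upper copper level. The same estimates exclude pairing on the undoubled lattice in this regime.

The mechanism is that of Kohn and Luttinger [6], in the sign-changing form known from numerical and perturbative work on bilayers [7] and on coexisting wide and narrow bands [8]. Expanding in hopping over a charge-transfer gap is also the idea of Crépel and Fu [9], whose pairing uses intersite repulsion. Two-hole binding on lattices of paired sites was shown in [10]. Our contribution is to control all orders, uniformly in temperature, and to construct the ordered solution.

## 2. The Model

Let $i$ and $j$ run over the two sublattices of a Bethe lattice of connectivity $z$, and let $a,b=1,2$ label two layers. The Hamiltonian is

$$\mathcal H=-\sum_{\langle ij\rangle ab\sigma}\frac{t_{ab}}{\sqrt z}\big(d^\dagger_{ia\sigma}p_{jb\sigma}+{\rm h.c.}\big)+\epsilon_p\sum n^p+\epsilon_d\sum n^d+U\sum_{ia}n^d_{ia\uparrow}n^d_{ia\downarrow},\tag1$$

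with $t_{11}=t_{22}=t$, $t_{12}=t_{21}=t_\perp$ and $0\le t_\perp<t$. At $t_\perp=0$ this is two copies of the GKK model.

The even and odd layer combinations $s=\pm$ have semicircular densities of states $N_s$ of half-width $2(t\pm t_\perp)$. For any quantity diagonal in $s$, we write $A_\parallel=(A_++A_-)/2$ for its on-site part and $A_\perp=(A_+-A_-)/2$ for its interlayer part.

At $z=\infty$ the impurity consists of two copper sites, each with its own $U$, coupled to a bath with hybridization $\Gamma_s$. In Nambu notation its Green's function $D_s$ and self-energy $\Sigma_{d,s}$ must satisfy

$$D_s=\int d\epsilon\,N_s(\epsilon)\big[i\omega+(\mu-\epsilon_d)\tau_3-\Sigma_{d,s}-\epsilon^2\zeta^{-1}\big]^{-1},\qquad \zeta=i\omega+(\mu-\epsilon_p)\tau_3 .\tag2$$

As in [1], we take these equations as the definition of the infinite-dimensional problem.

**The regime.** Put

$$\delta=\mu-\epsilon_d-U>0,\qquad \eta=t^2/\delta^2,\qquad w_\pm=(1\pm t_\perp/t)^2 .$$

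We measure energies in units of $t^2/\delta$, so that $\delta=1/\eta$. We fix $t_\perp/t$, $u=U/\delta>0$ and $m=\mu-\epsilon_p\in(0,4w_-)$, and take $\eta$ small. Then $U\gg t$, the copper level is nearly full, and both oxygen bands are partly filled. Throughout, $0<T\le1$. Constants $c$ depend on the fixed parameters but never on $\eta$ or $T$.

**A change of variables.** Represent the bath by a Grassmann field $\psi$ with propagator $B=\Gamma/\delta$, coupled through $\sqrt\delta\,(\bar\psi d+\bar d\psi)$. Integrating out the copper atoms exactly gives the action

$$-(\bar\psi,(B^{-1}-M_{\rm at})\psi)+V(\psi).\tag3$$

Here $M_{\rm at}/\delta$ is the atomic Green's function. The interaction $V$ has degree at least four and is a sum of one term for each layer.

Define $M=\delta[i\omega+(\mu-\epsilon_d)\tau_3-\Sigma_d]^{-1}$. The full propagator of $\psi$ is $C=B+\delta BDB=(B^{-1}-M)^{-1}$, and $\delta D=M+MCM$. Equation (2) is therefore equivalent to

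$$C_s=\Phi_s(M):=\int_0^{4w_s}\frac{\rho_s(y)\,dy}{\zeta-yM_s},\qquad \rho_s(y)=\frac{\sqrt{y(4w_s-y)}}{2\pi w_s}.\tag4$$

The function $f_s(E)=\int\rho_s(y)\,dy/(E-y)$ obeys $f_s+1/f_s=E/w_s-2$. Hence the bath associated with a given $M$ is

$$B^{-1}=\Phi^{-1}+M=\zeta/w_s-(M+M\Phi M),\tag5$$

which is the closed form used in [1].

**Causality.** Call a function *causal* if its values at positive Matsubara frequencies extend analytically to the upper half plane with nonpositive imaginary part. Causal functions form a convex set that is closed under pointwise limits.

If $M$ is causal, so is $M+M\Phi M=\int N_s\,(M^{-1}-\eta\epsilon^2\zeta^{-1})^{-1}d\epsilon$. By (5), $B$ is then causal with spectral weight $w_s$, so it describes a physical bath. An impurity in such a bath has a causal self-energy (see [5]), and thus a causal $M$.

**The class of solutions.** We consider paramagnetic states,

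$$M_s=i\sigma_s+\kappa_s\tau_3+\varphi_s\tau_1,$$

with $\sigma$ real and odd in $\omega$, and $\kappa$ real and even. The order parameter $\varphi$ is real and even for singlet pairing. It is imaginary and odd for the triplet pairing of [1]. Set

$$\Sigma=M-M_{\rm at},\qquad \|\Sigma\|_\alpha=\int_{-\beta/2}^{\beta/2}(1+|\tau|)^\alpha|\Sigma(\tau)|\,d\tau ,$$

where terms proportional to $\delta(\tau)$ are allowed. A solution is *near-atomic* if $\|\Sigma\|_1\le r_0$, with $r_0$ a small constant independent of $\eta$ and $T$. A hat denotes the Fourier transform over $[-\beta/2,\beta/2]$, which is defined for all real $\omega$.

## 3. The impurity problem above $n=2$

### 3.1 Atomic vertices

Let $\ell$ denote the diameter of the time arguments of a kernel.

**Lemma 1.** *The $2n$-leg kernel of $V$ satisfies $\beta^{-1}\int|V_{2n}|\,e^{\ell/8\eta}\le c^n\eta^{n-1}$. Up to errors $O(e^{-\beta/c\eta})$, $M_{\rm at}$ equals*

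$$M_0={\rm diag}\big((1+i\eta\omega)^{-1},\,-(1-i\eta\omega)^{-1}\big),$$

*and $V_4$, integrated over relative times, equals $g\,\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow$ with*

$$g=\frac{2u}{2+u}\,\eta .\tag6$$

*Proof.* The doubly occupied atom is the ground state, and the excitation energies are $\delta$ and $2\delta+U$. Expand the atomic trace in $\psi$. The maximal time intervals $I$ during which the atom is excited form a hard-core gas. Their activities are even in $\psi$, so they commute.

Give each field the weight $h$. An interval with $2n$ hops has activity at most $(4\delta h^2)^ne^{-\delta|I|}$. Multiplied by $e^{\delta|I|/2}$ and integrated over its $2n-1$ relative times, this is at most $\delta(16h^2\eta)^n$. The histories that never visit the ground state form one further polymer, of activity at most $4e^{-\beta\delta(1-2h\sqrt\eta)}$.

For $h^2\eta$ equal to a small constant, the Kotecký–Preiss criterion [11] therefore holds with size function $1+\delta|I|/8$ and a spare factor $e^{\delta|I|/8}$. The weighted norm of the logarithm per unit time is at most $c\delta$. Reading off the power $h^{2n}$ gives the first bound. Only clusters longer than $\beta/2$ depend on $\beta$, which gives the exponential errors.

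A two-hop interval gives $M_0$. In the quartic term, two overlapping two-hop intervals contribute $2/\delta$. The four orderings of a four-hop interval contribute $-4/(2\delta+U)$. Their sum is (6). ∎

### 3.2 An expansion uniform in temperature

The propagator decays only as $1/\tau$, and we shall need $\ln\beta\sim\eta^{-2}$. A single-scale expansion cannot reach such temperatures.

Choose a smooth even dyadic partition $1=\sum_{j\ge0}\xi_j(\omega)$. Here $\xi_0$ is supported in $|\omega|\ge\omega_0/2$, and $\xi_j$ in $2^{-j-1}\le|\omega|/\omega_0\le2^{-j+1}$, for a small constant $\omega_0$. Only finitely many slices $C_j=\xi_jC$ contain Matsubara frequencies. Define

$$|C|_{j,\alpha}=\int(1+2^{-j}|\tau|)^\alpha|C_j(\tau)|\,d\tau .$$

For $j=0$ we add the term $T\sum_\omega|\hat C_0-w_s/(i\omega-1)|$. The subtraction is omitted for differences of propagators and for anomalous parts.

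Call $C$ *admissible* if $|C|_{j,1}\le A$ for all $j$, with $A$ fixed. For differences and anomalous parts put $\|C\|_*=\sum_j2^{-j}|C|_{j,1/2}$. This norm dominates $T\sum_\omega|\hat C|$ up to a constant.

For an even, translation-invariant Grassmann series modulo constants, let

$$\|V\|_h=\sum_nh^n\beta^{-1}\!\int|V_n|\,v(\ell),$$

where $v$ is an increasing submultiplicative weight. Write $E_C$ for Gaussian convolution and $\mathcal N_C(V)=-\ln E_Ce^{-V}-E_CV$.

We use the following standard results [12]. A propagator has determinant bound $\gamma$ if its $n\times n$ minors, with entries multiplied by scalar products of unit vectors, are at most $\gamma^{2n}$. In that case, with $\mathfrak a=\int v|C|$,

$$\|E_CV\|_h\le\|V\|_{h+\gamma},\qquad \|\mathcal N_C(V)\|_h\le c\,\mathfrak a\gamma^{-2}\|V\|^2_{h+3\gamma}.\tag7$$

The second bound holds whenever $c\,\mathfrak a\gamma^{-2}\|V\|_{h+3\gamma}\le1$, and $\mathcal N$ is analytic there. The weight passes through the tree expansion because the diameter of a tree is at most the sum of the diameters of its vertices and the lengths of its lines.

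Determinant bounds are additive. The propagator $1/(i\omega-1)$ has one independent of $\beta$, and any propagator has the bound $c(T\sum|\hat C|)^{1/2}$. An admissible slice thus has determinant bound $\gamma_j=\gamma2^{-j/2}$, with $\gamma$ a constant.

**Lemma 2.** *For admissible $C$ there is a kernel $K=\mathcal K[C]$ such that the action $-(\bar\psi,(C^{-1}+K)\psi)+V$ has full propagator $C$. It satisfies*

$$\|K\|_1\le c\eta,\qquad \|\mathcal K[C]-\mathcal K[C']\|_{1/2}\le c\eta\,\|C-C'\|_* .\tag8$$

*Replace $V$ by $\varsigma V_4+\varsigma^2V_{\ge6}$ and expand $\mathcal K$ through order $\varsigma^n$. At $\varsigma=1$ the remainder obeys the second bound with $\eta^{n+1}$ in place of $\eta$.*

*Proof.* We determine $K$ as a counterterm, following the idea of [13]. On scale $j$ we use either of the weights

$$v_j=1+2^{-j/2}\ell\qquad\text{or}\qquad v_j=(1+\ell)^{1/2}.$$

In both cases $\mathfrak a_j\le c2^{j/2}$, and $v_i\le v_j\le2^{(i-j)/2}v_i$ for $i\ge j$. The second weight requires only bounds on $|C|_{j,1/2}$. Let $h_j=40\gamma_j$.

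We seek effective interactions $\mathcal V_j$ with $\mathcal V_0=V-(\bar\psi,K\psi)$ and

$$\mathcal V_{j+1}=E_{C_j}\mathcal V_j+\mathcal N_j,\qquad \mathcal N_j=\mathcal N_{C_j}(\mathcal V_j).$$

We require the last one to have no quadratic part. This says precisely that the full propagator is $C$.

Put $\mathcal N_{-1}=V$, and let $\Pi_2,\Pi_{\ge4}$ project by degree. Let $E_{\ge j}$, $E_{>i}$ and $E_{(i,j)}$ integrate the indicated slices. Substitution shows that the flow and its boundary conditions are solved by any fixed point of

$$\mathcal V_j=(1-\Pi_2E_{\ge j})R_j-\sum_{i\ge j}\Pi_2E_{>i}\mathcal N_i,\qquad R_j=\sum_{-1\le i<j}\Pi_{\ge4}E_{(i,j)}\mathcal N_i .\tag9$$

Let $\nu(\mathcal V)=\sup_jh_j^{-4}\|\mathcal V_j\|_{h_j}$. By (7),

$$\|\mathcal N_i\|_{h_i-3\gamma_i}\le c\,2^{-i/2}h_i^4\,\nu(\mathcal V)^2 .$$

Later convolutions cost at most a further $3\gamma_i$ of radius, and $h_i-6\gamma_i\ge h_j+4\gamma_j$ for $i<j$. Passing to the smaller radius gains a factor $c(h_j/h_i)^4$ on terms of degree at least four. Hence

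$$\|R_j\|_{h_j+4\gamma_j}\le c\,h_j^4\big(\eta+\nu(\mathcal V)^2\big).$$

The $i$-th term of the first sum in (9) is quadratic. Its norm on scale $j$ is at most

$$c\,(h_j/h_i)^2\,2^{(i-j)/2}\,2^{-i/2}h_i^4\,\nu(\mathcal V)^2=c\,h_j^4\,2^{-(i-j)/2}\,2^{-i/2}\,\nu(\mathcal V)^2 .$$

The right side of (9) therefore has norm at most $c\eta+c\,\nu(\mathcal V)^2$. By Cauchy's estimate it is a contraction on a ball of radius $c\eta$. Iteration from zero gives the same fixed point for both weights, and the first weight yields $\|K\|_1\le c\eta$.

Now use the second weight and vary one slice $C_k$. The estimates above hold for independent complex slices in a larger ball, so Cauchy's estimate applies to this variation. For $j\le k$, the only terms of (9) that depend explicitly on $C_k$ are

$$-\Pi_2E_{\ge k}R_k-\sum_{i\ge k}\Pi_2E_{>i}\mathcal N_i .$$

They are quadratic, with norm at most $c\eta h_j^2h_k^2$. Thus for every $j$ the explicit derivative is at most $c\eta h_j^4\,\pi_j$, where $\pi_j=\min(1,2^{j-k})$.

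The derivative of (9) with respect to $\mathcal V$ has norm $O(\eta)$ also when scale $j$ is measured in units of $h_j^4\pi_j$. This is because

$$\sum_{i<j}2^{-i/2}\pi_i+\sum_{i\ge j}2^{j-i}\,2^{-i/2}\pi_i\le c\,\pi_j .$$

The total derivative of $K$ is therefore at most $c\eta2^{-k}$. Integrating from $C$ to $C'$ proves (8).

Finally, the construction is analytic for $|\varsigma|\le1/(c\eta)$, with $\eta$ replaced by a constant in the bounds. Cauchy's estimate in $\varsigma$ gives the last assertion. ∎

### 3.3 Closing the self-consistency

Write $\Delta_s=\hat\varphi_s(0)$. Denote anomalous parts by a superscript $a$, and define $k_s$ by $\hat\Phi^a_s=-\hat\varphi_sk_s$.

**Lemma 3.** *If $\|\Sigma\|_1\le r_0$, then $\Phi(M)$ is admissible. Moreover*

$$|\Phi^a|_{0,1/2}\le c\|\varphi\|_{1/2},\qquad |k_s|_{j,1}\le \frac c{2^{-j}+|\Delta_s|}\quad(j\ge1).$$

*Proof.* We work at real $\omega$, since antiperiodization in $\tau$ does not increase the norms. Let $\tilde\xi_j$ be the sum of $\xi_j$ and its neighbours. We drop the index $s$.

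*The slice $j=0$.* Each entry of $(\zeta-yM_0)^{-1}$ is the Green's function of a two-level system. It is therefore a convex combination of terms $1/(i\omega-E)$ with $E$ real. The weighted $L^1$ norm of $\tilde\xi_0/(i\omega-E)$ is bounded uniformly in $E$, so the Neumann series in $M-M_0$ converges. Every anomalous term contains a factor $\varphi$. Also $\hat\Phi-w/(i\omega-1)=O(\omega^{-2})$, with anomalous part $O(|\hat\varphi|\,\omega^{-2})$.

*The slices $j\ge1$.* Inverting the matrix in (4) gives

$$\Phi=\int\frac{\rho(y)\,n(y)\,dy}{Q\,[(y-a)^2+b^2]},\qquad n(y)=-i(\omega-y\sigma)+(m-y\kappa)\tau_3-y\varphi\tau_1,$$

where

$$Q=\sigma^2+\kappa^2+\varphi^2,\qquad a=\frac{\omega\sigma+m\kappa}Q,\qquad b^2=\frac{(\omega\kappa-m\sigma)^2+(\omega^2+m^2)\varphi^2}{Q^2}.$$

Let $S(E)=\sqrt{E(4w-E)}$, which is analytic near $m$. Just above the real axis, $f=(E-2w-iS)/2w$. Therefore

$$I_0=\int\frac{\rho\,dy}{(y-a)^2+b^2}=\frac{S(a+ib)+S(a-ib)}{4wb}-\frac1{2w}.$$

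The integral $I_1$ with an extra factor $y-a$ equals $-{\rm Re}f(a+ib)$, which is analytic in $(a,b)$. In these terms

$$\Phi=\frac{n(a)I_0+n'I_1}Q,\qquad k=\frac{aI_0+I_1}Q,\qquad |n(a)|\le c(|\omega|+|\sigma|+|\varphi|).\tag{10}$$

For $\omega$ on slice $j$, consider a complex polydisc of radius $2^{-j}/c$ about $(\omega,\hat M(0))$. There $b$ is analytic and $|b|\asymp2^{-j}+|\Delta|$. Hence $\Phi$ is analytic and bounded there, and $|k|\le c/(2^{-j}+|\Delta|)$.

In the convolution algebra with weight $1+2^{-j}|\tau|$, the function $\tilde\xi_j(e^{i\omega\tau'}-1)$ has norm at most $c2^{-j}|\tau'|$. So $\tilde\xi_j(\hat M-\hat M(0))$ has norm at most $c2^{-j}(r_0+\eta)$. Expand (10) in this quantity. By Cauchy's estimates, each Taylor coefficient times $\xi_j$ is smooth on the scale $2^{-j}$. The series converges for small $r_0$ and gives the stated bounds. ∎

Given $\Sigma$, define the bath by (5). To solve the impurity problem in that bath, we solve

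$$K=\mathcal K[C],\qquad C=(\Phi^{-1}+\Sigma-K)^{-1}.\tag{11}$$

Slice by slice,

$$\xi_jC=\xi_j\Phi\sum_{n\ge0}\big[(K-\Sigma)\tilde\xi_j\Phi\big]^n .\tag{12}$$

For $\|K\|_1\le r_0$ this shows that $C$ is admissible, and that $\|C-C'\|_*\le c\|K-K'\|_{1/2}$. By (8), equation (11) is a contraction. We call its solution $\mathcal T(\Sigma)$.

Since $C^{-1}+K=B^{-1}-M_{\rm at}$, Lemma 2 shows that $C$ is the exact propagator of (3). The exact impurity therefore has $M=M_{\rm at}+\mathcal T(\Sigma)$. This has three consequences.

- The near-atomic solutions are exactly the fixed points of $\mathcal T$, and $\|\mathcal T(\Sigma)\|_1\le c\eta$.
- $\mathcal T$ preserves causality of $M$. It also preserves the singlet form, since the impurity inherits the symmetries of its bath.
- At fixed $T$, $\mathcal T$ is continuous and compact. Indeed, its variation is bounded by a multiple of $\sum_\omega\omega^{-2}|\hat\Sigma-\hat\Sigma'|$.

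Schauder's theorem, applied to the causal $M$ with $\varphi=0$, gives a normal solution at every $T\le1$.

## 4. Superconducting properties

### 4.1 The pair amplitude

From now on $\|\Sigma\|_1\le c_1\eta$, with $c_1$ a large constant. Every near-atomic solution satisfies this. We abbreviate $\|\varphi\|=\|\varphi\|_{1/2}$ and define

$$\nu_s=m\rho_s(m),\qquad L_s=\ln\Big(2+\frac1{T+|\Delta_s|}\Big),\qquad x_s=\nu_s\Delta_sL_s,\qquad X=|x_+|+|x_-| .$$

**Lemma 4.** *Let $K=\mathcal T(\Sigma)$, and let $C$ be given by (11). Then*

$$\|C^a\|_*\le c(X+\|\varphi\|),\qquad \|K^a\|_{1/2}\le c\eta(X+\|\varphi\|).\tag{13}$$

*In the singlet case we also have*

$$C_s^a(\tau)=-x_s+O\big(\eta X+\|\varphi\|\ln(2+|\tau|)\big).\tag{14}$$

*Proof.* Split $\hat\varphi=\Delta+(\hat\varphi-\Delta)$. With the weight $(1+2^{-j}|\tau|)^{1/2}$, the function $\tilde\xi_j(\hat\varphi-\Delta)$ has norm at most $c2^{-j/2}\|\varphi\|$. By Lemma 3, this part contributes $O(\|\varphi\|)$ to $\|\Phi^a\|_*$.

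The constant part contributes at most $c\|\varphi\|+c|\Delta|\sum_j2^{-j}/(2^{-j}+|\Delta|)$. The sum runs over $2^{-j}\gtrsim T$, so this is at most $c(X+\|\varphi\|)$.

For $|\omega|\le\omega_0$ we have $\sigma=O(\eta\omega)$, $\kappa=1+O(\eta)$ and $\hat\varphi=\Delta+O(\eta\omega)$. Equation (10) then gives

$$k_s=\frac{\pi\nu_s\,(1+O(\eta))}{\sqrt{\omega^2+m^2\Delta_s^2}}+O(1).$$

At larger frequencies $k_s=O(\omega^{-2})$. Consequently

$$T\sum_\omega k_s\cos\omega\tau=\nu_sL_s(1+O(\eta))+O(\ln(2+|\tau|)).$$

This proves (14) for $\Phi^a$.

Each anomalous term with $n\ge1$ in (12) contains a factor $\Phi^a$ or a factor $(K-\Sigma)^a$. Hence

$$\|C^a-\Phi^a\|_*\le c\big(\eta\|\Phi^a\|_*+\|\varphi\|+\|K^a\|_{1/2}\big).$$

By charge conservation, $\mathcal K$ has no anomalous part when its argument has none. Comparing $C$ with its normal part in (8) gives $\|K^a\|_{1/2}\le c\eta\|C^a\|_*$. These two inequalities imply (13) and $\|C^a-\Phi^a\|_*\le c(\eta X+\|\varphi\|)$. The last bound gives (14). ∎

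### 4.2 Gap equations

Let $G_0=(f_+-f_-)/2$, and define the static interlayer susceptibility

$$\chi=-\int\frac{d\omega}{2\pi}\,G_0(m+i\omega)^2 .$$

Closing the contour shows that $\chi$ vanishes for $m\le0$. Differentiating gives $d\chi/dm=\pi^{-1}{\rm Im}\,G_0(m+i0)^2$. Inside both bands, ${\rm Re}f_s=m/2w_s-1$ and ${\rm Im}f_s=-\pi\rho_s$. Therefore

$$\chi=\frac14\Big(\frac1{w_-}-\frac1{w_+}\Big)\int_0^my\,[\rho_+(y)-\rho_-(y)]\,dy .\tag{15}$$

If $t_\perp>0$, then $\rho_+<\rho_-$ for $0<y<m_*$, where

$$m_*=\frac{4w_+w_-}{w_++w_-}.$$

So **$\chi<0$ for every $t_\perp>0$ and every $0<m\le m_*$.**

**Lemma 5.** *In the singlet case,*

$$\hat K^a_\parallel(0)=-g\,x_\parallel+O(\eta^2X+\eta\|\varphi\|).\tag{16}$$

*If moreover $T\le\eta$, then*

$$\hat K^a_\perp(0)=-g^2\chi\,x_\perp+O(\eta^{5/2}X+\eta^2\|\varphi\|).\tag{17}$$

*Proof.* We use the expansion in $\varsigma$ from Lemma 2. By (13), the anomalous remainder after order $n$ is $O(\eta^{n+1}(X+\|\varphi\|))$.

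The first-order term is the tadpole of $V_4$, which is on-site. For a local vertex its anomalous part is $gC^a_\parallel(\tau=0)$. Lemma 1 and (14) then give (16).

At second order, $V_{\ge6}$ contributes only on-site, and the counterterm cancels the diagram with a single line between two vertices. The only interlayer term has one $V_4$ in each layer, joined by three interlayer lines. For local vertices it equals $-g^2\det C_\perp(\tau)\,{\rm adj}\,C_\perp(-\tau)$. Write $G$ and $F$ for the normal and anomalous entries of $C_\perp$. The anomalous entry of the diagram is

$$-g^2\big[G(\tau)G(-\tau)+F(\tau)^2\big]F(\tau).\tag{18}$$

The true vertices shift the time arguments by amounts of order $\eta$, with exponential tails. We now estimate the diagram in three steps.

*Three anomalous lines.* Since $\hat F$ is bounded, both $\sup|F|$ and $\|F\|^2_{L^2}$ are at most $c(X+\|\varphi\|)$. This quantity is $O(\eta\ln\eta^{-1})$. The term lies within the error in (17).

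*One anomalous line.* The slice bounds give

$$\|(1+|\tau|)^{1/4}G\|_{L^2}\le c\sum_j(2^{-j}2^{j/2})^{1/2}\le c .$$

By (14) we may therefore replace $F$ by $-x_\perp$, with error $O(\eta^3X+\eta^2\|\varphi\|)$. The integral of the two normal lines is $T\sum_\omega\hat G^2e^{i\omega\tau'}$, where $\tau'$ is the net shift. Since $|\hat G|\le c/(1+|\omega|)$, dropping the shift changes this by $O(|\tau'|^{1/2})$. Each vertex then integrates to $g$.

*The remaining sum.* The frequencies $|\omega|\le\sqrt\eta$ contribute $O(\sqrt\eta)$ to $T\sum\hat G^2$. At larger frequencies we use $|\hat M-\tau_3|\le c\eta(1+|\omega|)$. The resolvent identity in (4) and (11) then gives

$$|\hat G-G_0(m+i\omega)|\le c\eta(1+|\omega|)/\omega^2 .$$

Finally, $G_0(m+i\omega)^2$ has bounded variation, so its Matsubara sum differs from its integral by $O(T)$. Thus $T\sum\hat G^2=-\chi+O(\sqrt\eta)$, and (17) follows. ∎

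### 4.3 Results

Define

$$\lambda=-2g^2\chi\,\frac{\nu_+\nu_-}{\nu_++\nu_-},\tag{19}$$

with $g$ and $\chi$ given by (6) and (15).

**Theorem.** *Fix $t_\perp/t$, $u$ and $m$ as in Section 2. There is a constant $c_0$ such that the following statements hold for all small $\eta$ and $0<T\le1$.*

**(a)** *Suppose $\chi<0$, as is the case when $t_\perp>0$ and $m\le m_*$. Put*

$$T_\pm=\exp\Big(-\frac{1\mp c_0\sqrt\eta}\lambda\Big).$$

*For every $T\le T_-$, equation (2) has a causal singlet superconducting solution with*

$$T_-\le\Delta_+\le T_+,\qquad \frac{\Delta_-}{\Delta_+}=-\frac{\nu_+}{\nu_-}\big(1+O(\sqrt\eta)\big).$$

*At these temperatures, the linearization of $\mathcal T$ about any near-atomic normal solution has a pairing eigenvalue $(1+O(\sqrt\eta))\,\lambda\ln(1/T)>1$. For $T\ge T_+$ there is no near-atomic singlet superconducting solution.*

**(b)** *If $\chi>0$, there is no near-atomic singlet superconducting solution.*

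**(c)** *The single-layer GKK equations have no near-atomic superconducting solution, either singlet or triplet.*

*Proof of existence in (a).* Write $\Delta_-=-q\Delta_+$ and $q_\pm=(\nu_+/\nu_-)(1\pm\sqrt\eta)$. Let $\mathcal C$ be the set of singlet $\Sigma$ for which $M$ is causal and

$$\|\Sigma\|_1\le c_1\eta,\qquad T_-\le\Delta_+\le T_+,\qquad q_-\le q\le q_+,\qquad \|\varphi\|\le c_2\eta\Delta_+/\lambda .$$

This set is closed and convex. It is nonempty because it contains static pairing terms. On it, $L_s=L_++O(1)\asymp\eta^{-2}$, and $X\asymp\Delta_+/\eta^2$.

Let $\theta_s=\hat K_s^a(0)-\Delta_s$ be the mismatch at zero frequency. Lemma 5 gives

$$\frac{\theta_\parallel}{\Delta_+}=\frac{gL_+}2(q\nu_--\nu_+)+O(1),\qquad \frac{\theta_\perp}{\Delta_+}=\frac{1+q}2\big(\lambda L_+-1+O(\sqrt\eta)\big).\tag{20}$$

The error constants do not depend on $c_0$. Since $gL_+\asymp1/\eta$, the mismatch $\theta_\parallel$ is positive at $q_+$ and negative at $q_-$. For large $c_0$, $\theta_\perp$ is negative at $\Delta_+=T_+$. It is positive at $\Delta_+=T_-$, because $T\le T_-$.

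We define a map on $\mathcal C$ in three steps.

1. Let $q'$ be the point of $[q_-,q_+]$ nearest to $q-\theta_\parallel/\Delta_+$.
2. Let $\Delta'_+$ be the point of $[T_-,T_+]\cap[\Delta_+/2,2\Delta_+]$ nearest to $\Delta_++\theta_\perp$, and put $\Delta_-'=-q'\Delta_+'$.
3. Set $\Sigma'_s=\mathcal T(\Sigma)_s+(\Delta'_s-\hat K^a_s(0))\,\tau_1$.

The added term is static and Hermitian, so causality is preserved. It is exponentially small in $\eta^{-2}$, so $\|\Sigma'\|_1\le c_1\eta$. By (13),

$$\|\varphi'\|\le c\,(1+c_2\eta)\,\eta\Delta_+/\lambda\le c_2\eta\Delta'_+/\lambda$$

for large $c_2$ and small $\eta$. The map thus sends $\mathcal C$ into itself. It is continuous and compact, so it has a fixed point.

The signs of $\theta$ on the boundary force $\theta_\parallel=\theta_\perp=0$ at that point. The added term then vanishes, and $\Sigma=\mathcal T(\Sigma)$. By (14), this solution has $C^a_\perp(\tau=0)\ne0$.

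*Proof of the eigenvalue statement.* At fixed $T$ the construction of $\mathcal T$ is analytic. Let $\mathcal L$ be the derivative of $K^a$ with respect to $\varphi$ at a normal solution. Lemmas 4 and 5 pass to $\mathcal L$, with $L_s$ replaced by $L_T=\ln(2+1/T)$.

Repeat the preceding argument with $\Delta_+=1$ and with $\mathcal L\varphi/\Lambda$ in place of $K^a$. The second scalar unknown is now $\Lambda$, with $|\Lambda/\lambda L_T-1|\le c\sqrt\eta$. It is updated to the nearest allowed value to $\Lambda+\theta_\perp$. Equation (20) holds with $L_+$ replaced by $L_T/\Lambda$, so the boundary signs are as before. The fixed point satisfies $\mathcal L\varphi=\Lambda\varphi$, and $\Lambda>1$ if $c_0$ is large.

*Proof of absence in (a) and (b).* At a fixed point $\varphi=K^a$, so (13) gives

$$\|\varphi\|\le c\eta X.\tag{21}$$

If $T>\eta$, then $X\le c\ln(1/\eta)\|\varphi\|$, and (21) forces $\varphi=0$.

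Suppose $T\le\eta$ and $\varphi\ne0$, so that $X>0$. Multiply (16) by $2x_\parallel$ and (17) by $2x_\perp$, and add. On the left,

$$2(\Delta_\parallel x_\parallel+\Delta_\perp x_\perp)=\sum_s\frac{x_s^2}{\nu_sL_s}\ge\sum_s\frac{x_s^2}{\nu_sL_T}.$$

On the right, use (21) and $c\eta^2X|x_\parallel|\le gx_\parallel^2+c'\eta^3X^2$. We obtain

$$\sum_s\frac{x_s^2}{\nu_sL_T}+g\,x_\parallel^2\le-2g^2\chi\,x_\perp^2+c\,\eta^{5/2}X^2 .\tag{22}$$

It follows that $x_\parallel^2\le c\eta X^2$, so $x_\pm=\pm x_\perp(1+O(\sqrt\eta))$. For $\chi>0$ the right side of (22) is then negative, which is impossible. For $\chi<0$, dividing by $x_\perp^2$ gives $\lambda L_T\ge1-c\sqrt\eta$. This means $T<T_+$ when $c_0$ is large.

*Proof of (c).* The single-layer equations are the case $t_\perp=0$, $\Sigma_+=\Sigma_-$. For singlet pairing, (16) and (21) give

$$\Delta\,\big[1+g\nu L\,(1+O(\eta))\big]=0 .$$

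Hence $\Delta=0$. For triplet pairing, $\Delta=0$ because $\varphi$ is odd. In both cases $X=0$, and (21) gives $\varphi=0$. ∎

## 5. Conclusion

The GKK Hamiltonian superconducts in infinite dimensions, with on-site copper repulsion as its only interaction, once two copper sites share their oxygen neighbours. Any $t_\perp>0$ and any ratio $U/\delta>0$ suffice, provided $t/\delta$ is small enough and $0<m\le m_*$.

The opposite signs of $\Delta_\pm$ suppress the on-site pair amplitude and so avoid the first-order repulsion. The antiferromagnetic interlayer susceptibility then supplies the attraction. The coupling (19) grows as the upper copper level approaches the Fermi level. This agrees with the trend towards mixed valence reported in [1].

The result has three limits. It requires $t\ll\delta$, so it neither confirms nor refutes pairing on the single-layer lattice at the mixed-valence point simulated in [1]. The absence statements concern near-atomic solutions only. Finally, we have not compared free energies, in particular with magnetically ordered states.
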